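\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Functional Inequalities and Arbitrary Alternatives]{Testing Functional Inequalities against Arbitrary Classes of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how small a violation of an inequality $m\le b$ can be detected when the regression function $m$ lies in a general function class and the test must keep its level under serial dependence. Take any uniformly bounded class that is closed under shrinkage and change of sign, and any covariate distribution. Up to constants, the minimax $L_2$ separation at the least favorable benchmark $b$ lies between the minimax error of estimating $m$ and that error divided by $\log n/\log\log n$. Both ends are attained. Thus metric entropy governs inequality testing as it governs estimation. The lower bound also covers all monotone tests designed for independent data, including one-sided $L_p$ kernel tests. Other tests that rely on independence can beat the bound by a power of $n$, although for convex classes they cannot do so at the least favorable covariate distribution.

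\medskip
\noindent\textsc{Key words.} Conditional moment inequalities, metric entropy, minimax testing, reverse hypercontractivity, sample splitting.

\noindent\textsc{JEL Subject Classification.} C12, C14.

\noindent\textsc{AMS Subject Classification.} 62G10, 62C20, 62B10.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be observations on a covariate in a standard Borel space $\X$ and an outcome in $[-1,1]$, and write $Z^i\equiv(Z_1,\dots,Z_i)$. Given a known benchmark function $b$, consider the hypothesis
\begin{equation}\label{null}
H_0:\ \E[Y_i\mid X_i,Z^{i-1}]\le b(X_i)\quad\text{a.s., for all } i=1,\dots,n.
\end{equation}
For i.i.d.\ data with regression function $m$, this is the functional inequality $m\le b$. No smoothness is imposed under $H_0$. The alternatives of interest are i.i.d.\ laws for which $m$ belongs to a class $\F$ and the one-sided distance $\|(m-b)_+\|_p$ is at least $\rho$. We ask how small $\rho$ can be.

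In a randomized experiment, $m$ may be the conditional average treatment effect and $b$ the cost of treatment, so that $H_0$ says that no subgroup is worth treating. In forecast evaluation, $Y_i$ may be a loss differential, so that $H_0$ says that an incumbent method is at least as good as its rival in every state. In the second example, and in the first when the population changes over time, one does not want the level of the test to depend on independence.

Lee, Song, and Whang (2013: LSW, hereafter) test such inequalities with one-sided $L_p$ functionals of kernel estimators. Their tests need no smoothness and detect some $n^{-1/2}$ alternatives, but are locally biased against others, and LSW leave the optimal choice of bandwidth open. The question behind this is what any test can achieve uniformly over a class of alternatives. Answers are available for classical smoothness classes. We know of no general answer that covers, for example, the sparse, additive and neural network models that are used when there are many covariates.

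This paper gives one. Let $r_n$ be the minimax $L_2$ error of estimating $m$ over $\F$, and let $\rho_n$ be the minimax $L_2$ separation for testing \eqref{null} at the least favorable benchmark. Our main theorem is that
\begin{equation}\label{main}
c\,\frac{\log\log n}{\log n}\,r_n\ \le\ \rho_n\ \le\ C\,r_n
\end{equation}
for every class that is closed under multiplication by numbers in $[-1,1]$, and for every covariate distribution. The constants depend only on the level and the required power, and neither inequality can be improved.

The result has three implications. First, a functional inequality is about as hard to test as the function is to estimate, whatever the geometry of the class. Every known estimation rate thereby becomes a testing rate. Equalities are different, since they can often be tested polynomially faster. Second, no special theory of tuning is needed for testing. One may estimate $m$ on half of the sample, by any rate-optimal method, and use the estimated violation as an instrument on the other half. Third, the lower bound applies to every test that is monotone in the outcomes, even if the test is meant only for i.i.d.\ data. Hence no choice of nonnegative kernel, weight, exponent or bandwidth in the LSW functional can do better. We also show that some such restriction on the test is needed: among all tests for i.i.d.\ data, the first inequality in \eqref{main} can fail by a power of $n$.

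Section \ref{sec:lit} reviews earlier work. Section \ref{sec:main} presents the test and the main results. Section \ref{sec:iid} studies tests that rely on independence. Section \ref{sec:proofs} gives a roadmap and the proofs.

\section{Related Literature}\label{sec:lit}

Besides LSW, tests of conditional moment inequalities include those of Andrews and Shi (2013), Chernozhukov, Lee, and Rosen (2013), Armstrong and Chan (2016), Chetverikov (2018), and Lee, Song, and Whang (2018). Armstrong (2018) compares the power of several statistics under smoothness conditions, and Chetverikov (2018) proves rate optimality in the supremum norm against certain smooth alternatives.

The closest result to ours is due to Juditsky and Nemirovski (2002). Using the moment matching method of Lepski, Nemirovski, and Spokoiny (1999), they show that testing positivity of a H\"older signal in white noise is as hard as estimating it, up to logarithmic factors. Blanchard, Carpentier, and Gutzeit (2018) treat the orthant and some other convex hypotheses, and Kania et al.\ (2025) treat tolerant testing. The positivity lower bounds in this line of work place independent amplitudes on disjoint cells. They apply to all tests for independent data, and in this respect are stronger than ours. However, a general class need not contain such a product structure, and Theorem \ref{thm:dvor} shows that their conclusion is false for general classes. For equality testing, see Ingster and Suslina (2003). Jia and Polyanskiy (2025) show that the usual relation between equality testing and estimation rates can fail even for convex classes.

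The description of estimation rates by local metric entropy goes back to Le Cam (1973) and Birg\'e (1983). The test below is an instance of a familiar construction, in which a nonnegative supermartingale is built from a fitted model; see Wasserman, Ramdas, and Balakrishnan (2020) and Ramdas et al.\ (2023). Our contribution is the matching lower bound.

That bound uses tools from information theory. The link between strong data processing inequalities and convex envelopes of entropy functionals is in Anantharam et al.\ (2013), following Ahlswede and G\'acs (1976). Reverse hypercontractivity on general product spaces is due to Mossel, Oleszkiewicz, and Sen (2013). The idea of combining it with the dual form of an entropy inequality is due to Liu, van Handel, and Verd\'u (2020). We apply this idea to a prior extracted from an arbitrary packing. To obtain the sharp factor in \eqref{main}, we prove a version of reverse hypercontractivity suited to heavy noise.

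\section{The Test and Its Minimax Properties}\label{sec:main}

\subsection{An Informal Description of the Results}

Suppose that $m$ is drawn from a prior and that the data are i.i.d.\ given $m$. The conditional mean of the next outcome, given its covariate and the past, is the posterior mean of $m$. If the posterior mean stays below $b$ at all sampled points, then the mixture itself satisfies \eqref{null}, and no valid test can have power against it.

The usual lower bounds for estimation say only that the data cannot identify $m$. We need much more. At each point $x$, outside an event of probability well below $1/n$, the posterior mean must move by only a small fraction of the prior standard deviation of $m(x)$. The uniform prior on a packing of $\F$ need not have this property, because some features of $m$ may be easy to learn even when $m$ is not. We show that the packing can always be reweighted and slightly shrunk so that no feature can be learned, while the prior remains spread out. A benchmark just above the prior mean is then violated by $m$, but not by the posterior mean.

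\subsection{The Test Statistic and Finite Sample Validity}

Fix $0<\alpha<\beta<1$. The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\beta$, unless stated otherwise. Let $\mu$ be a probability measure on $\X$ and let $\|\cdot\|_p$ be the $L_p(\mu)$ norm. Let $\B$ be the set of measurable functions from $\X$ to $[-1,1]$. Benchmarks and estimators belong to $\B$. A test $\varphi$, possibly randomized, is called \emph{robust} if $\E\varphi\le\alpha$ under every law that satisfies \eqref{null}.

Let $n_1\equiv\lceil n/2\rceil$ and $n_2\equiv n-n_1$. Given any estimator $\hat m$ computed from $Z^{n_1}$, put $\hat g\equiv(\hat m-b)_+$ and
\[
T_n\equiv\sum_{i=n_1+1}^n\Big\{\hat g(X_i)\big(Y_i-b(X_i)\big)-\tfrac12\hat g^2(X_i)\Big\}.
\]
The test is
\begin{equation}\label{test}
\varphi_n\equiv1\{T_n\ge\log(1/\alpha)\}.
\end{equation}

\begin{theorem}\label{thm:upper}
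The test \eqref{test} is robust. Suppose that the data are i.i.d.\ with $X_i\sim\mu$, and that $\rho\equiv\|(m-b)_+\|_2$ satisfies $n_2\rho^2\ge8\log(1/\alpha)$. Then
\[
P\{\varphi_n=0\}\le P\{\|\hat m-m\|_2>\rho/2\}+\frac{144}{n_2\rho^2}.
\]
\end{theorem}

The bound involves only the error of $\hat m$ at the true law. An adaptive estimator therefore yields an adaptive test at no further cost.

\subsection{A General Lower Bound}

For $m\in\B$, let $P_m$ be the law of $(X,Y)$ with $X\sim\mu$, $Y\in\{-1,1\}$ and $\E[Y\mid X]=m(X)$. Let $\N(b)$ be the set of laws that satisfy \eqref{null}, have outcomes in $\{-1,1\}$, and have each $X_i\sim\mu$ independent of $Z^{i-1}$. The lower bound requires validity only over $\N(b)$, so it applies even when $\mu$ is known.

Robust tests have level $\alpha$ over $\N(b)$. So does every \emph{monotone} test, that is, every test that is nondecreasing in each $Y_i\in\{-1,1\}$ and has level $\alpha$ at the single i.i.d.\ law $P_b^n$. To see this, generate the outcomes under a law in $\N(b)$ and under $P_b^n$ from the same covariates and the same uniform variables. The former outcomes never exceed the latter.

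With a nonnegative kernel, the LSW functional is nondecreasing in the outcomes. Comparing it with a valid critical value that depends only on the covariates gives a monotone test, and the same is true of maxima over bandwidths and exponents. When $b=0$ and $Y_i^2=1$, the studentization used by LSW depends only on the covariates. Moment selection, in contrast, need not preserve monotonicity.

Write $\ell_n\equiv\log n/\log\log n$, and assume from now on that $n\ge16$.

\begin{theorem}\label{thm:lower}
Let $1\le p\le\infty$, $K\ge1$ and $\eps>0$. Suppose that $f_1,\dots,f_M\in\B$ satisfy $\log M\ge n\eps^2$ and, for all $j\ne k$,
\[
\|f_j-f_k\|_p\ge\eps\quad\text{and}\quad\|f_j-f_k\|_{\max\{p,2\}}\le K\eps .
\]
Then there are a benchmark $b\in\B$ and a number $s$, with $c(\alpha,\beta,K)/\ell_n\le|s|\le1/4$, such that the following holds. Every test of level $\alpha$ over $\N(b)$ has power less than $\beta$ at $P_m^n$ for some $m\in\{sf_1,\dots,sf_M\}$ with
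\[
\|(m-b)_+\|_p\ge|s|\eps/8 .
\]
\end{theorem}

The hypothesis is the standard condition under which Fano's inequality gives a lower bound for estimation. The theorem converts each such bound into one for testing.

\subsection{The Minimax Separation}

We make one assumption on the class.

\begin{assumption}\label{as}
$\F\subset\B$ is nonempty, and $af\in\F$ for all $f\in\F$ and $a\in[-1,1]$.
\end{assumption}

Convexity is not required. The assumption holds for the bounded functions in any norm ball, and for those in the usual sparse, single index and neural network models.

The \emph{model} is the set of i.i.d.\ laws with $X_i\sim\mu$ and $m\in\F$. Define
\[
r_n(\F,\mu)\equiv\max\Big\{n^{-1/2},\ \inf_{\hat m}\sup\big(\E\|\hat m-m\|_2^2\big)^{1/2}\Big\},
\]
where $\hat m$ uses $n$ observations and the supremum is over the model. Let $\rho_n(\F,\mu,b)$ be the infimum of those $\rho>0$ for which some robust test has power at least $\beta$ at every law in the model with $\|(m-b)_+\|_2\ge\rho$.

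Let $M(\eps)$ be the supremum of the cardinalities of subsets of $\F$ whose pairwise $L_2(\mu)$ distances lie in $[\eps,4\eps]$. With $\sup\varnothing=0$, put
\[
\eps_n\equiv\max\big\{n^{-1/2},\ \sup\{\eps>0:\log M(\eps)\ge n\eps^2\}\big\}.
\]
The next theorem is the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, for every $\mu$,
\[
\frac{c\,r_n(\F,\mu)}{\ell_n}\ \le\ \sup_{b\in\B}\rho_n(\F,\mu,b)\ \le\ C\,r_n(\F,\mu).
\]
The same inequalities hold with $\eps_n$ in place of $r_n(\F,\mu)$. The upper bound is achieved by \eqref{test}, and the lower bound also holds for monotone tests.
\end{theorem}

The upper bound is attained by the class of constants, for which both rates are of order $n^{-1/2}$. The lower bound is attained as well.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be uniform on $\X=\{1,\dots,n\}$, and let $\F=\B$. Then $r_n(\F,\mu)\ge1/2$ and, for all large $n$, $\sup_b\rho_n(\F,\mu,b)\le C/\ell_n$.
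\end{theorem}

In two broad cases, the lower bound already holds at the benchmark $b=0$.

\begin{corollary}\label{cor}
(i) Let $\F$ consist of the functions in $\B$ that are $1$-Lipschitz for a given metric on $\X$. Then $\rho_n(\F,\mu,0)\ge c\,r_n(\F,\mu)/\ell_n$ for every $\mu$.

(ii) Let $\F$ be convex, satisfy Assumption \ref{as}, and contain the constant $1$. Suppose that the $f_j$ of Theorem \ref{thm:lower} belong to $\F$ and satisfy $\sup_x|f_j(x)-f_k(x)|\le K\eps$. Then every test of level $\alpha$ over $\N(0)$ has power less than $\beta$ at $P_m^n$ for some $m\in\F$ with $\|m_+\|_p\ge c(\alpha,\beta,K)\eps/\ell_n$.
\end{corollary}

For a H\"older ball of smoothness $\kappa$ with uniform covariates on $[0,1]^d$, the usual packing by bumps satisfies (ii). The separation at $b=0$ is therefore $n^{-\kappa/(2\kappa+d)}$, up to $\ell_n$. For a high-dimensional example, let $X$ be uniform on $\{-1,1\}^d$ with $d\le\sqrt n$, and let $\F=\{x\mapsto\theta'x:\sum_k|\theta_k|\le1\}$. Theorem \ref{thm:main} gives $\sqrt{d/n}$, up to $\ell_n$, whereas the equality $m=0$ can be tested at the rate $d^{1/4}/\sqrt n$. These conclusions do not conflict with the $n^{-1/2}$ local power found by LSW, which concerns fixed directions with a positive weighted integral.

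\section{Comparison with Tests That Rely on Independence}\label{sec:iid}

Define $\rho_n^{\mathrm{iid}}(\F,\mu,b)$ in the same way as $\rho_n(\F,\mu,b)$, but require level $\alpha$ only under i.i.d.\ laws with $X_i\sim\mu$ and $m\le b$. Clearly $\rho_n^{\mathrm{iid}}\le\rho_n$. For convex classes, testing remains as hard as estimation at the least favorable covariate distribution. This follows by combining moment matching with a theorem of Mendelson and Vershynin (2003).

\begin{theorem}\label{thm:design}
Let $\F$ be convex, satisfy Assumption \ref{as}, and contain the constant $1$. Then
\[
\frac{c}{(\log n)^2}\sup_\mu r_n(\F,\mu)\ \le\ \sup_\mu\rho_n^{\mathrm{iid}}(\F,\mu,0)\ \le\ C\sup_\mu r_n(\F,\mu).
\]
\end{theorem}

At a given covariate distribution, the equivalence can fail for all benchmarks at once.

\begin{theorem}\label{thm:dvor}
For all large $n$, there are a distribution $\mu$ on a finite set and a convex class $\F$ satisfying Assumption \ref{as} such that
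\[
r_n(\F,\mu)\ge\frac{c}{\sqrt{\log n}}\qquad\text{and}\qquad\sup_{b\in\B}\rho_n^{\mathrm{iid}}(\F,\mu,b)\le Cn^{-1/40}.
\]
\end{theorem}

The test in Theorem \ref{thm:dvor} uses quadratic statistics to infer that a violation exists, without finding where it is. By Theorem \ref{thm:main}, such a test can be neither monotone nor robust.

\section{Proofs}\label{sec:proofs}

We write $Ph$ for the integral of $h$ under $P$, $D(\cdot\|\cdot)$ for relative entropy, and $H$ for Shannon entropy.

\subsection{The Roadmap for the Proof of Theorem \ref{thm:lower}}\mbox{}

\noindent\textit{Step 1:} We choose the prior $\pi$ on the packing that maximizes entropy minus twice the mutual information with the data. Comparison with the uniform prior shows that $\pi$ is spread out. Optimality gives a strong data processing inequality (Lemma \ref{lem:prior}).

\noindent\textit{Step 2:} We shrink the regression functions by a factor of order $1/\ell_n$, which amounts to replacing most observations by noise. Reverse hypercontractivity (Lemma \ref{lem:rev}) then shows that every event of at least polynomially small probability has nearly the same probability, in ratio, under most draws from $\pi$ (Lemma \ref{lem:flat}).

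\noindent\textit{Step 3:} We apply this to the event that the posterior mean exceeds the benchmark at a given point. It follows that the mixture of alternatives is close to a law in $\N(b)$.

\noindent\textit{Step 4:} We apply it again to the test itself, and find an alternative with a large violation and low power.

\subsection{Technical Lemmas and the Proof of Theorem \ref{thm:lower}}

Two elementary facts will be used. Bounding relative entropy by the $\chi^2$ divergence gives
\begin{equation}\label{kl}
D(P_g^n\|P_{g'}^n)\le\tfrac{16}{15}\,n\|g-g'\|_2^2\qquad\text{if } |g'|\le1/4 .
\end{equation}
Also, the binary entropy function satisfies $H_2(1/10)<\frac12\log2$. Hence, for $M\ge2$,
\begin{equation}\label{fano}
H_2(x)+x\log M\ge\tfrac35\log M\quad\text{implies}\quad x\ge1/10 .
\end{equation}

The first lemma, with $\gamma=t$, is a case of the inequality of Mossel, Oleszkiewicz, and Sen (2013). The smaller exponent for small $t$ produces the factor $\log\log n$.

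\begin{lemma}\label{lem:rev}
Let $P$ be a probability measure, $0<t\le1/4$, $\gamma\equiv2t/\log(1/t)$ and $q\equiv1-\gamma$. Let $R$ be the Markov operator that, independently for each of $n$ coordinates, keeps the coordinate with probability $t$ and otherwise redraws it from $P$. Then, for every measurable $h$ bounded away from $0$ and $\infty$,
\[
P^n\log Rh\ \ge\ q^{-1}\log P^nh^q .
\]
\end{lemma}

\begin{proof}
Note that $0<\gamma<1$. Let $n=1$, and scale $h$ so that $Ph=1$. Since $\log Ph^q\le Ph^q-1$, it suffices to show that
\[
G(y)\equiv\log\{1+t(y-1)\}-\frac{y^q-1}{q}+(1-t)(y-1)\ge0\qquad\text{for } y>0 .
\]
We have $G(1)=0$ and
\[
G'(y)=1-y^{-\gamma}-\frac{t^2(y-1)}{1+t(y-1)} .
\]
For $y\ge1/t$, the fraction is at most $t$, while $1-y^{-\gamma}\ge1-e^{-2t}\ge t$. On $[1,1/t]$, the fraction is at most $t^2(y-1)$. The concave function $1-y^{-\gamma}$ dominates this linear function at both endpoints, and hence on the whole interval. Thus $G'\ge0$ on $[1,\infty)$. For $y<1$, we have $1-y^{-\gamma}\le-\gamma(1-y)$, so that
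\[
G'(y)\le(1-y)\{t^2/(1-t)-\gamma\}\le0 .
\]
This proves the case $n=1$.

For $n>1$, let $F$ be the result of applying the operator to the first $n-1$ coordinates of $h$. Let $\E'$ integrate over those coordinates and $\E_n$ over the last. Then
\[
P^n\log Rh\ge q^{-1}\E'\log\E_nF^q\ge q^{-1}\log\E_n\exp(q\E'\log F)\ge q^{-1}\log\E_n\E'h^q .
\]
The three inequalities use the case $n=1$, the convexity of $w\mapsto\log\E_ne^{w}$, and induction.
\end{proof}

\begin{lemma}\label{lem:prior}
Let $W_1,\dots,W_M$ be probability measures with bounded densities with respect to one another. For a probability vector $\nu$, put $W_\nu\equiv\sum_j\nu_jW_j$ and $I(\nu)\equiv\sum_j\nu_jD(W_j\|W_\nu)$. Let $\pi$ maximize $\Psi(\nu)\equiv H(\nu)-2I(\nu)$. Then, for every measurable $h$ bounded away from $0$ and $\infty$,
\[
\sum_j\pi_j\exp(2W_j\log h)\le(W_\pi h)^2 .
\]
\end{lemma}

\begin{proof}
A maximizer exists by continuity. For $\nu$ carried by the support of $\pi$,
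\[
\Psi(\nu)=\sum_j\nu_ja_j-D(\nu\|\pi)+2D(W_\nu\|W_\pi),
\]
where $a_j\equiv-\log\pi_j-2D(W_j\|W_\pi)$. For small $|x|$, the vector $\pi+x(\nu-\pi)$ is a probability vector, and its relative entropy from $\pi$ is $O(x^2)$. Hence
\[
0\ge\Psi(\pi+x(\nu-\pi))-\Psi(\pi)\ge x\sum_j(\nu_j-\pi_j)a_j-O(x^2).
\]
Since $x$ can have either sign, the sum vanishes. The inequality $\Psi(\nu)\le\Psi(\pi)$ now reads
\[
2D(W_\nu\|W_\pi)\le D(\nu\|\pi).
\]
Take $\nu_j$ proportional to $\pi_j\exp(2W_j\log h)$. Then
\begin{align*}
\log\sum_j\pi_j\exp(2W_j\log h)&=2W_\nu\log h-D(\nu\|\pi)\\
&\le2\{W_\nu\log h-D(W_\nu\|W_\pi)\}\le2\log W_\pi h ,
\end{align*}
where the last step is Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $g_1,\dots,g_M\in\B$ satisfy $|g_j|\le1/4$, and let $\pi$ be the maximizer in Lemma \ref{lem:prior} for $W_j=P_{g_j}^n$. Let $t$ and $\gamma$ be as in Lemma \ref{lem:rev}, and put $\lambda\equiv t/(2-t)$. For a statistic $\psi$ with values in $[0,1]$, let $u_j\equiv P_{\lambda g_j}^n\psi$ and $\bar u\equiv\sum_j\pi_ju_j$. Then
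\[
\sum_j\pi_ju_j^2\le\bar u^{\,2-2\gamma}.
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $\psi$ is bounded away from zero. Consider three Markov operators that act independently on the observations.
\begin{itemize}
\item $S$ keeps an observation with probability $\lambda$, and otherwise redraws it from $P_0$.
\item $R_j$ keeps it with probability $t$, and otherwise redraws it from $P_{g_j}$.
\item $U_j$ keeps it with probability $1/(2-t)$, and otherwise redraws it from $P_{-g_j}$.
\end{itemize}
A step of $R_j$ followed by a step of $U_j$ keeps the observation with probability $\lambda$. It replaces the observation by a draw from $P_{g_j}$, or from $P_{-g_j}$, with probability $(1-t)/(2-t)$ each. Since $P_{g_j}+P_{-g_j}=2P_0$, we have $S\psi=R_j(U_j\psi)$ for every $j$.

Because $\lambda P_{g_j}+(1-\lambda)P_0=P_{\lambda g_j}$ and $R_j$ preserves $W_j$, we have $u_j=W_jS\psi=W_jU_j\psi$. As $U_j\psi\le1$, Lemma \ref{lem:rev} gives
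\[
W_j\log S\psi\ge q^{-1}\log W_j(U_j\psi)^q\ge q^{-1}\log u_j .
\]
The function $h=S\psi$ does not depend on $j$, so Lemma \ref{lem:prior} yields $\sum_j\pi_ju_j^{2/q}\le\bar u^2$. By Jensen's inequality, $\sum_j\pi_ju_j^2\le\bar u^{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\eta\equiv\min\{1/(8K),(\beta-\alpha)/6\}$ and $\delta\equiv\eta^2/n$.

\emph{Step 1.} Let $g_j\equiv f_j/(4K)$, and take $W_j$ and $\pi$ as in Lemma \ref{lem:flat}. For the uniform vector $\nu$, \eqref{kl} gives
\[
I(\nu)\le\max_jD(W_j\|W_1)\le n\eps^2/15\le(\log M)/15 .
\]
Hence $H(\pi)\ge\Psi(\pi)\ge\Psi(\nu)\ge\frac{13}{15}\log M$. With $x=1-\max_j\pi_j$, we also have $H(\pi)\le H_2(x)+x\log M$. So $\max_j\pi_j\le9/10$ by \eqref{fano}.

Let $J\sim\pi$, and let $\bar f(x)$ and $v(x)$ be the mean and the standard deviation of $f_J(x)$. Since $v^2=\frac12\sum_{j,k}\pi_j\pi_k(f_j-f_k)^2$, Minkowski's inequality gives
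\[
\|v\|_p\le\|v\|_{\max\{p,2\}}\le K\eps .
\]
At most one $j$ has $\|f_j-\bar f\|_p<\eps/2$. For every other $j$, the positive or the negative part of $f_j-\bar f$ has norm at least $\eps/4$. Changing the sign of all the $f_j$ amounts to changing the sign of the outcomes, which leaves $\Psi$ unchanged, and the theorem allows either sign of $s$. We may therefore assume that
\[
A\equiv\{j:\|(f_j-\bar f)_+\|_p\ge\eps/4\}\quad\text{has}\quad\pi(A)\ge1/20 .
\]

\emph{Step 2.} Let $t\equiv c_0/\ell_n$ with $c_0\le1/4$. Since $\log\ell_n\ge\frac12\log\log n$, we have $\gamma\le4c_0/\log n$. Choose $c_0$, depending only on $\eta$, so that $\delta^{-2\gamma}\le1+\eta^2$. Put
\[
s\equiv\lambda/(4K)\qquad\text{and}\qquad b\equiv s(\bar f+\eta v).
\]
Then $s$ has the stated size and $b\in\B$. For $j\in A$,
\begin{equation}\label{viol}
\|(sf_j-b)_+\|_p\ge s(\eps/4-\eta K\eps)\ge s\eps/8 .
\end{equation}
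Given $J$, draw the data from $P_{sf_J}^n$, and let $\bar P$ be their marginal law. For a statistic $\psi$ with values in $[0,1]$ and $u_j=P_{sf_j}^n\psi$, Lemma \ref{lem:flat} shows that
\begin{equation}\label{flat}
\operatorname{sd}(u_J)\le\eta\,\bar P\psi\qquad\text{whenever }\bar P\psi\ge\delta .
\end{equation}
If $\bar P\psi<\delta$, then $\operatorname{sd}(u_J)\le\sqrt\delta$. So $\operatorname{sd}(u_J)\le\eta$ in all cases.

\emph{Step 3.} Let $\hat f_i(x)\equiv\E[f_J(x)\mid Z^{i-1}]$. Fix $i$ and $x$, and consider the event $B\equiv\{\hat f_i(x)>\bar f(x)+\eta v(x)\}$. If $\bar P(B)\ge\delta$, then \eqref{flat} with $\psi=1_B$ gives
\begin{align*}
\eta v(x)\bar P(B)&<\E\big[(f_J(x)-\bar f(x))1_B\big]\\
&=\operatorname{Cov}(f_J(x),u_J)\le\eta v(x)\bar P(B),
\end{align*}
which is impossible. Hence $\bar P\{s\hat f_i(x)>b(x)\}<\delta$ for all $i$ and $x$.

Under $\bar P$, the covariate $X_i$ has law $\mu$ and is independent of $Z^{i-1}$, and $\E[Y_i\mid X_i,Z^{i-1}]=s\hat f_i(X_i)$. Let $Q\in\N(b)$ be the law obtained by using the conditional mean $\min\{s\hat f_i(X_i),b(X_i)\}$ instead. The two processes can be coupled so that they agree until the first $i$ with $s\hat f_i(X_i)>b(X_i)$. Their total variation distance is therefore at most $n\delta=\eta^2$.

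\emph{Step 4.} Let $\varphi$ have level $\alpha$ over $\N(b)$, and put $u_j=P_{sf_j}^n\varphi$. By Step 3, $\bar P\varphi\le\alpha+\eta^2$. The Cauchy--Schwarz inequality gives
\[
\min_{j\in A}u_j\le\bar P\varphi+\frac{\operatorname{sd}(u_J)}{\sqrt{\pi(A)}}\le\alpha+\eta^2+\sqrt{20}\,\eta<\beta .
\]
Together with \eqref{viol}, this proves the theorem.
\end{proof}

\subsection{Proofs of the Remaining Results}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\xi_i$ be the $i$th summand of $T_n$. Under \eqref{null}, Hoeffding's lemma and $\hat g\ge0$ give $\E[e^{\xi_i}\mid X_i,Z^{i-1}]\le1$. Thus $\E e^{T_n}\le1$, and Markov's inequality shows that the test is robust.

For the power, note the pointwise inequality
\[
2\hat g(m-b)-\hat g^2\ge(m-b)_+^2-(\hat m-m)^2 .
\]
Indeed, where $\hat m>b$, the left side equals $(m-b)^2-(\hat m-m)^2$. Elsewhere it is zero, and $(m-b)_+\le|\hat m-m|$. Condition on a first half-sample with $\|\hat m-m\|_2\le\rho/2$. The $\xi_i$ are then i.i.d.\ with mean at least $3\rho^2/8$. Since $b+\hat g/2\in[-1,1]$, we have $|\xi_i|\le2\hat g(X_i)$, so their variance is at most $4\|\hat g\|_2^2\le9\rho^2$. The critical value is at most $n_2\rho^2/8$, and Chebyshev's inequality completes the proof.
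\end{proof}

The next lemma is a version of the classical result of Le Cam and Birg\'e.

\begin{lemma}\label{lem:est}
Under Assumption \ref{as}, some estimator based on $Z^{n_1}$ satisfies $\E\|\hat m-m\|_2^2\le C\eps_n^2$ throughout the model. Moreover, $c\eps_n\le r_n(\F,\mu)\le C\eps_n$.
\end{lemma}

\begin{proof}
Packings can be shrunk, so $M(\cdot)$ is nonincreasing. Let $\eps=2\eps_n$, so that $\log M(\eps)\le n\eps^2$. For $x\ge\eps$, a subset of $\F$ of diameter at most $4x$ is covered by at most $M(\eps)$ subsets of diameter at most $2x$, as one sees by taking a maximal $x$-separated set. By iteration, an $\eps$-separated subset of $\F$ of diameter at most $2^{k+2}\eps$ has at most $e^{(k+1)n\eps^2}$ elements.

Let $\hat m$ be the least squares estimator over a maximal $\eps$-separated subset $\mathcal G$ of $\F$, which is finite. Take $m^*\in\mathcal G$ with $\|m^*-m\|_2\le\eps$. For $g\in\mathcal G$ with $x\equiv\|g-m\|_2\ge2\eps$, the variable $(Y-g(X))^2-(Y-m^*(X))^2$ is bounded by $4$, has mean at least $3x^2/4$, and has variance at most $36x^2$. Bernstein's inequality gives $P\{\hat m=g\}\le e^{-cnx^2}$. Hence, for $k\ge1$,
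\[
P\{2^k\eps\le\|\hat m-m\|_2<2^{k+1}\eps\}\le\exp\{(k+1-c4^k)n\eps^2\}.
\]
Since $n\eps^2\ge1$, summing over $k$ beyond a fixed constant gives the risk bound.

It remains to show that $r_n\ge c\eps_n$ when $\eps_n>n^{-1/2}$. Take $\eps\ge\eps_n/2$ and $f_1,\dots,f_M\in\F$ with pairwise distances in $[\eps,4\eps]$ and $\log M\ge n\eps^2$. By \eqref{kl}, the laws $P_{f_j/16}^n$ have pairwise relative entropies at most $(\log M)/15$. By Fano's inequality and \eqref{fano}, any guess of a uniformly drawn index is wrong with probability at least $1/10$. So $r_n^2\ge(\eps/32)^2/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:est}, it suffices to prove the bounds with $\eps_n$. The upper bound follows from Theorem \ref{thm:upper}, the estimator in that lemma, and Markov's inequality. If $\eps_n>n^{-1/2}$, apply Theorem \ref{thm:lower}, with $p=2$ and $K=4$, to the packing at the end of the preceding proof. The functions $sf_j$ belong to $\F$ by Assumption \ref{as}. If $\eps_n=n^{-1/2}$, take $m=0$ and $b=-cn^{-1/2}$. For small $c$, \eqref{kl} and Pinsker's inequality show that $P_b^n$ and $P_0^n$ are at total variation distance less than $\beta-\alpha$.
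\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let the values of $m$ be independent random signs, and let $Y_i=m(X_i)$. Each point is unobserved with probability $(1-1/n)^n\ge1/4$, so $r_n\ge1/2$.

Let $k\equiv\lfloor\ell_n/4\rfloor$ and $L\equiv\lceil\sqrt n\rceil$. Let $\xi_{x,l}$ be the value of $(Y_i-b(X_i))/2$ at the $l$th visit to $x$, and put
\[
V_x\equiv\xi_{x,k+1}\prod_{l=1}^k\frac{1+\xi_{x,l}}2 .
\]
Let $S$ be the sum of $V_x$ over the first $L$ points to receive a $(k+1)$th visit, or over all such points if there are fewer. Reject if $S\ge\sqrt{2L\log(1/\alpha)}$. Under \eqref{null}, $S$ has at most $L$ increments. Each occurs at a time determined before the outcome is seen, lies in $[-1,1]$, and has nonpositive conditional mean. Hoeffding's lemma gives $\E e^{aS}\le e^{a^2L/2}$ for $a>0$, so the test is robust.

Under an alternative, the number of points with at least $k+1$ visits has mean at least $n(k+1)^{-(k+1)}/4\ge n^{3/4-o(1)}$. Its variance is at most $n$ by the Efron--Stein inequality. So it is at least $L$ with probability tending to one. Condition on this event. By symmetry, the selected points form a simple random sample. Given the covariates, the $V_x$ are independent with means $2^{-k}\theta(x)(1+\theta(x))^k$, where $\theta\equiv(m-b)/2$. Hence $\operatorname{Var}S\le L$. For $y\in[-1,1]$, we have $y(1+y)^k\ge ky_+^2-1/k$. If $\|(m-b)_+\|_2\ge4/k$, it follows that
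\[
\E S\ge3L2^{-k}/k=n^{1/2-o(1)}.
\]
The critical value and the standard deviation are $O(n^{1/4})$. So the power tends to one, uniformly over $b$ and these alternatives.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Replace each $Y_i$, independently, by a random sign with conditional mean $(Y_i-b(X_i))/2$. This maps $\N(b)$ into $\N(0)$, and $P_m^n$ to $P_{(m-b)/2}^n$. A test of level $\alpha$ over $\N(0)$ thus gives one over $\N(b)$. In both parts $\F$ is convex and symmetric, so it suffices to arrange that the benchmark in the lower bound belongs to $\F$.

In (i), $\bar f$ is $1$-Lipschitz. So is $v$, because $|v(x)-v(x')|\le\operatorname{sd}(f_J(x)-f_J(x'))$. Hence $s(\bar f+\eta v)\in\F$. The constant benchmark used when $\eps_n=n^{-1/2}$ also belongs to $\F$. In (ii), the proof of Theorem \ref{thm:lower} remains valid when $v$ is replaced by its upper bound $\min\{K\eps,1\}$. Then $b\in\F$ by convexity, since $s(1+\eta)\le1$.
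\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:design}]
The upper bound follows from Theorem \ref{thm:main}. For the lower bound, fix $\mu$. If $\eps_n=n^{-1/2}$, compare the constants $0$ and $cn^{-1/2}$. Otherwise, $\F$ has an $\eps$-separated subset with at least $e^{n\eps^2}$ elements, for some $\eps\in[\eps_n/2,2]$.

A set of points is $x$-\emph{shattered} if there is a function $h$ such that, for each subset, some $f\in\F$ satisfies $f\ge h+x$ on the subset and $f\le h$ on the remaining points. Let $d(x)$ be the largest size of such a set. Theorem 1 of Mendelson and Vershynin (2003) states that, for $0<x<1$, every $x$-separated subset of $\F$ in $L_2(\mu)$ has at most $(2/x)^{Cd(cx)}$ elements, where $c$ and $C$ are absolute constants. Apply it with $x=\eps/4$. For a number $a=c\eps$, we obtain $k$ points that are $2a$-shattered, with $1\le k\le n$ and $na^2/k\le C\log n$.

Take half the difference of the functions attached to complementary subsets. This gives, for each sign pattern on the $k$ points, a member of $\F$ with those signs and with absolute values at least $a$. Comparing support functions shows that the convex hull of these members, restricted to the $k$ points, contains $[-a,a]^k$. Let the covariates be uniform on these points.

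Let $\eta\equiv(\beta-\alpha)/3$, $L\equiv\lceil C'\log n\rceil$ and $x_0\equiv(\eta/(4L))^2$. By the extremal property of Chebyshev polynomials, every polynomial $h$ of degree at most $L$ satisfies
\[
|h(x_0)|\le e^{2L\sqrt{x_0}}\max_{[-1,0]}|h|\le(1+\eta)\max_{[-1,0]}|h| .
\]
By the Hahn--Banach theorem, evaluation of these polynomials at $x_0$ is represented by a signed measure $\nu_+-\nu_-$ on $[-1,0]$ of total variation at most $1+\eta$. If $w$ is the mass of $\nu_-$, then $\nu_+$ has mass $1+w$, and $w\le\eta/2$. The probability measures $\nu_0\equiv\nu_+/(1+w)$ and $\nu_1\equiv(\delta_{x_0}+\nu_-)/(1+w)$ have the same first $L$ moments.

Draw the $k$ values of $m/a$ independently from $\nu_0$, or from $\nu_1$. In the first case $m\le0$. In the second, Markov's inequality shows that $\|m_+\|_2\ge ax_0/\sqrt2$ with probability at least $1-\eta$. At a point with $N$ visits, the binary outcomes have density $\int\prod_{l\le N}(1+a\theta y_l)\,\nu_i(d\theta)$ with respect to fair coin tosses. By Parseval's identity, the two laws are at total variation distance at most $\{\sum_{j>L}\binom Nja^{2j}\}^{1/2}$. Since $\E\binom Nj\le(en/(jk))^j$, the distance between the two mixtures is at most
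\[
k\Big\{\sum_{j>L}\Big(\frac{ena^2}{jk}\Big)^j\Big\}^{1/2}\le n2^{-L}\le\eta ,
\]
provided that $C'$ is large. So any valid test has power at most $(\alpha+\eta)/(1-\eta)<\beta$ at some alternative with $\|m_+\|_2\ge c\eps_n/(\log n)^2$. Lemma \ref{lem:est} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dvor}]
We use a nearly Euclidean subspace of $L_1$, as in Figiel, Lindenstrauss, and Milman (1977). Let $\mu$ be uniform on $N\equiv\lceil n^{3/2}\rceil$ independent standard normal vectors $x_1,\dots,x_N\in\mathbf R^n$. Put $f_\theta(x)\equiv\theta'x$ and $V\equiv\{f_\theta:\theta\in\mathbf R^n\}$, and let $a_0$ be the mean absolute value of a standard normal variable. Symmetrization and contraction for the $L_1$ norm, and the usual bounds on singular values of Gaussian matrices for the $L_2$ norm, give
\[
\E\sup_{|\theta|=1}\Big(\big|\|f_\theta\|_1-a_0\big|+\big|\|f_\theta\|_2-1\big|\Big)\le C\sqrt{n/N}.
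\]
For large $n$, we can therefore fix a realization for which $\max_i|x_i|\le2\sqrt n$, $\frac23|\theta|\le\|f_\theta\|_2\le\frac43|\theta|$ for all $\theta$, and
\begin{equation}\label{dv}
\big|\|f\|_1-a_0\|f\|_2\big|\le Cn^{-1/4}\|f\|_2\qquad\text{for all } f\in V .
\end{equation}
Let $\F\equiv V\cap\B$.

\emph{Estimation.} Let $\theta$ be uniform on the sphere of radius $a\equiv1/(4\sqrt{\log n})$. For a unit vector $e$ and $x>0$, the cap $\{\theta'e\ge ax\}$ has probability at most $\exp(-nx^2/2)$. Hence $f_\theta\in\F$ with probability at least $1-2N/n^2\ge1/2$. The same bound with $x=1/2$ shows that such $\theta$ contain an $a$-separated set with at least $\frac12\exp(n/8)$ elements. The corresponding functions have pairwise distances in $[2a/3,8a/3]$. So $\eps_n\ge2a/3$, and Lemma \ref{lem:est} gives the first claim.

\emph{A decomposition of the benchmark.} Fix $b$, and put $\eta\equiv n^{-1/20}$. Define $\Phi f(x,y)\equiv1\{y<f(x)\}-1\{y<0\}$, an element of $L_2(\mu\otimes dy)$. Then $\|\Phi f-\Phi g\|^2=\|f-g\|_1$, so that
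\begin{equation}\label{polar}
2\langle\Phi f,\Phi g\rangle=\|f\|_1+\|g\|_1-\|f-g\|_1 .
\end{equation}
Let $V_1\equiv\{g\in V:\|g\|_2\le1\}$. We use the greedy argument of Frieze and Kannan (1999). Start from $w=\Phi b$, which has norm at most one. As long as $|\langle w,\Phi g\rangle|>\eta$ for some $g\in V_1$, subtract $\pm\eta\Phi g$ from $w$, with the sign of the inner product. Each step lowers $\|w\|^2$ by at least $\eta^2$. We end with $g_1,\dots,g_L\in V_1$, where $L\le\eta^{-2}$, such that
\begin{equation}\label{greedy}
\Phi b=w+\eta\sum_{l=1}^L\pm\Phi g_l\qquad\text{and}\qquad\sup_{g\in V_1}|\langle w,\Phi g\rangle|\le\eta .
\end{equation}

\emph{The test.} Let $\Pi$ be the orthogonal projection onto $V$, and consider the functionals
\[
\|m\|_2^2,\qquad\|\Pi m\|_2^2,\qquad\int m\,d\mu,\qquad\int mg_l\,d\mu\quad(l\le L).
\]
The linear ones have unbiased estimators with variance at most $1/n$. Estimate each quadratic one by the U-statistic with kernel $Y_iY_j\sum_ke_k(X_i)e_k(X_j)$, where $(e_k)$ is an orthonormal basis of $L_2(\mu)$ or of $V$. This is unbiased and has variance at most $4/n+2N/(n(n-1))$. By Chebyshev's inequality, under any i.i.d.\ law with $X_i\sim\mu$, all the estimates are within $\eta^4$ of their targets with probability $1-O(n^{-1/10})$. Reject if no $m_0\in\B$ with $m_0\le b$ has all its functionals within $\eta^4$ of the estimates. For large $n$, this test has level $\alpha$ under the i.i.d.\ null.

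\emph{Power.} Suppose that $m\in\F$, that the estimates are accurate to $\eta^4$, and that such an $m_0$ exists. Put $g\equiv\Pi m_0\in V_1$. Since $\Pi m=m$,
\[
\|m_0-g\|_2^2=\|m_0\|_2^2-\|g\|_2^2\le4\eta^4 .
\]
For $h\in\{0,g_1,\dots,g_L\}$, we have $\big|\|m-h\|_2^2-\|g-h\|_2^2\big|\le6\eta^4$. By \eqref{dv}, it follows that $\|m-h\|_1=\|g-h\|_1+O(\eta^2)$. Then \eqref{polar} gives $\langle\Phi m-\Phi g,\Phi g_l\rangle=O(\eta^2)$, and \eqref{greedy} gives $\langle\Phi m-\Phi g,\Phi b\rangle=O(\eta)$. Using \eqref{polar} again, and then $m_0\le b$,
\begin{align*}
\|m-b\|_1&=\|g-b\|_1+O(\eta)=\|m_0-b\|_1+O(\eta)\\
&=\int(b-m_0)\,d\mu+O(\eta)=\int(b-m)\,d\mu+O(\eta).
\end{align*}
Therefore $\|(m-b)_+\|_2^2\le2\|(m-b)_+\|_1=O(\eta)$, with constants that do not depend on $b$. The test thus rejects with probability $1-O(n^{-1/10})$ whenever $m\in\F$ and $\|(m-b)_+\|_2\ge Cn^{-1/40}$.
\end{proof}

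\end{document}
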